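\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{An optimal model-independent method for extracting\\
the weak phase $\gamma$ from $B\to DK^{(*)}$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak phase $\gamma$ is extracted from $B\to DK^{(*)}$, $D\to K_Sh^+h^-$ by weighting both single events and pairs of events. No assumption about annihilation and no model of the $D$ decay amplitude are needed. For large samples with known efficiencies and backgrounds, and under mild conditions on the amplitude, we prove that the error is the smallest that any model-independent analysis can have. For almost all parameter values it lies strictly below the limit of the binned and Fourier methods, however many bins or weights they use. The gain is unbounded when the strong phase vanishes and charm threshold data are scarce.
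\end{abstract}
\maketitle

The angle $\gamma$ of the unitarity triangle can be measured in tree-level decays with a negligible theoretical error \cite{bz}. It is therefore the reference against which loop processes test the Kobayashi--Maskawa description of CP violation. The direct value, and the value inferred from the rest of the triangle, are now \cite{lhcb}
\begin{eqnarray}
\gamma_{\rm direct}&=&(63.2^{+2.3}_{-2.2})^\circ ,\\
\gamma_{\rm indirect}&=&(65.7\pm1.3)^\circ .
\end{eqnarray}
The comparison is limited by the statistics of the direct measurement, so it matters how much information a method draws from each event.

The early proposals used $D$ decays to CP eigenstates \cite{glw} or to doubly Cabibbo suppressed states \cite{ads}. Jang and Ko \cite{jk}, and Gronau and Rosner \cite{gr}, replaced the hardest rate by isospin triangles. This requires the annihilation amplitude to be dropped, and Ref.~\cite{jk} notes that its construction fails for a small strong phase. The most precise results now come from $D\to K_S\pi^+\pi^-$, with the Dalitz plot divided into bins whose parameters are measured at the charm threshold \cite{ggsz}. Bovill {\it et al.} recently optimized the bins using the Fisher information \cite{bjm}. Poluektov replaced the bins by Fourier weights \cite{pol}, and BESIII and LHCb refined these to obtain the best single measurement, $\gamma=(71.3\pm5.0)^\circ$ \cite{bes}. We call these {\it moment methods}. They treat certain integrals over the Dalitz plot as independent unknowns, and so discard the fact that the $D^0$ and $\bar D^0$ amplitudes are fully coherent at each point. Coherence is kept by Lane {\it et al.}, who fit a polynomial correction to a model phase \cite{qmi}, and by Grossman {\it et al.}, who use neural networks \cite{nf}. The bias and precision of those two methods were assessed by simulation. Backus {\it et al.} asked which approach can ultimately give the smallest error, and left the question open \cite{backus}.

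In this letter we answer it. We define two computable numbers $I\ge I_{\rm mom}$ and prove the following, when all samples grow in proportion to $N$.
\begin{itemize}
\item[(a)] An explicit estimator of $\gamma$ is asymptotically Gaussian and unbiased, with variance $1/(NI)$.
\item[(b)] No model-independent estimator has a smaller asymptotic variance.
\item[(c)] Every moment method has asymptotic variance at least $1/(NI_{\rm mom})$. Moreover $I>I_{\rm mom}$ for almost all parameter values and relative sample sizes, and $I/I_{\rm mom}$ is unbounded.
\end{itemize}
The statistical tools are known. They are optimal weights \cite{as}, their projection against an unknown function \cite{bkrw}, sample splitting \cite{schick}, and the estimation of quadratic functionals by sums over pairs \cite{pairs}. What is new is their use to impose coherence without a model, and the resulting bounds on the error in $\gamma$.

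Consider first $B^\pm\to DK^\pm$. Let $z$ be a point of the Dalitz plot and $\bar z$ its CP image. The $D^0$ and $\bar D^0$ amplitudes are $A(z)$ and $\bar A(z)=A(\bar z)$. Define
\begin{equation}
p=|A|^2,\quad \bar p=|\bar A|^2,\quad C+iS=A\bar A^*=qe^{i\phi},\quad s=(p,\bar p,C,S)^T,
\end{equation}
so that $s(\bar z)=(\bar p,p,C,-S)^T$. Define a symmetric matrix $\eta$ by
$s^T\eta s'=\frac12(p\bar p'+\bar pp')-CC'-SS'$. Coherence means that $s$ lies on a cone,
\begin{equation}
s(z)^T\eta\,s(z)=0 .\label{cone}
\end{equation}
With $x_\pm+iy_\pm=re^{i(\delta\pm\gamma)}$, the signal densities of the usual samples are \cite{ggsz,bes}
\begin{equation}
\begin{array}{ll}
B^-\to DK^-: & h_-\,[\,p+r^2\bar p+2(x_-C+y_-S)\,],\\
B^+\to DK^+: & h_+\,[\,\bar p+r^2p+2(x_+C-y_+S)\,],\\
\mbox{flavor tags}: & p,\\
\mbox{CP tags}: & h_{e,o}\,(p+\bar p\pm2C),\\
\mbox{double tags}: & h_d\,s(z)^T\eta\,s(z').
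\end{array}\label{rates}
\end{equation}
The last two lines are the threshold samples. We collect $\gamma$, $r$, $\delta$ and the five free normalizations $h>0$ in a vector $\theta$.

We fold the plot onto one closed half $X$. Each single-$D$ sample then becomes two samples, labeled by $j$. The double tags, with the two mesons in random order, become four samples, labeled by $k$. Including efficiencies and backgrounds $b$, sample $a=j$ or $k$ has event density $N\lambda_a$, where
\begin{equation}
\lambda_j=m_j(z;\theta)^Ts(z)+b_j(z),\qquad
\lambda_k=s(z)^TG_k(z,z';\theta)\,s(z')+b_k(z,z').\label{lam}
\end{equation}
The vectors $m_j$ and matrices $G_k$ are read off from Eq.~(\ref{rates}). We write $\langle f,f'\rangle=\sum_a\int f_af'_a$, and use $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and supremum norms. We make four assumptions.
\begin{itemize}
\item[(i)] The samples are independent Poisson processes. Efficiencies and background densities are known and lie between positive constants. Resolution, $D$ mixing and CP violation in charm are neglected.
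\item[(ii)] $A$ is continuous, $A$ and $\bar A$ have no common zero, and the values of $\bar A/A$ cover some open set of the complex plane. Also $r>0$, $0<\gamma<\pi$, and $\cos\gamma$ and $\cos\delta$ are not both zero.
\item[(iii)] $X$ is cut by a regular grid into $M$ cells, with $M\to\infty$ and $M/N\to0$. If $\Pi$ averages over each cell, then $\sqrt N\,\|s-\Pi s\|^2\to0$.
\item[(iv)] A starting value of $\theta$ with error $O(N^{-1/2})$ is available. An ordinary binned fit supplies one, once the discrete ambiguities are resolved in the usual way.
\end{itemize}
Assumption (iii) is the price of using coherence. For an amplitude that is smooth apart from square-root cusps at thresholds, $\|s-\Pi s\|^2=O(M^{-1}\ln M)$, so $M\sim N^{3/4}$ will do. Assumption (ii) makes $p,\bar p,C,S$ linearly independent. Indeed, after division by $p$ they are $1$, $|\bar A/A|^2$, ${\rm Re}(\bar A/A)$ and $-{\rm Im}(\bar A/A)$.

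Let $\theta$ and $s(z)$ change by $\tau$ and $u(z)$. To first order the densities change by $V\tau+Tu$, where $V=\partial\lambda/\partial\theta$ and
\begin{equation}
(Tu)_j=m_j^Tu,\qquad (Tu)_k=u(z)^TG_k\,s(z')+s(z)^TG_k\,u(z').
\end{equation}
We call $u$ {\it tangent} if $s^T\eta u=0$ everywhere, so that Eq.~(\ref{cone}) is preserved to first order. Put
\begin{equation}
\Phi(\tau,u)=\sum_a\int\frac{(V\tau+Tu)_a^2}{\lambda_a},\qquad
I=\min_{\substack{\tau_\gamma=1\\ u\ {\rm tangent}}}\Phi,\qquad
I_{\rm mom}=\min_{\substack{\tau_\gamma=1\\ {\rm all}\ u}}\Phi ,\label{I}
\end{equation}
with $u$ square integrable. We first show that these minima are attained and are positive.

The flavor tags measure $p$ and $\bar p$, and the CP tags then measure $C$. The $B$ decays measure $S$, because $y_+$ and $y_-$ do not both vanish by (ii). Hence $\sum_jm_jm_j^T/\lambda_j\ge c>0$ uniformly in $z$. The operator $H=T^\dagger\lambda^{-1}T$ therefore obeys $H\ge c$. It is the sum of multiplication by a bounded matrix $H_0(z)\ge c$ and an integral operator $H_1$ with bounded kernel, which comes from the double tags.

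Let $P(z)$ be the orthogonal projector onto the tangent vectors, and set $H_P=PHP+1-P$. This operator is invertible on $L^2$. It is also invertible on bounded functions, since $H_Pu=f$ gives $(PH_0P+1-P)u=f-PH_1Pu$, and $H_1$ maps $L^2$ into bounded functions. At fixed $\tau$, the minimum of $\Phi$ over tangent $u$ is thus reached at the bounded function
\begin{equation}
u=-H_P^{-1}F\tau,\qquad F=PT^\dagger\lambda^{-1}V ,\label{u}
\end{equation}
and equals $\tau^TJ\tau$, where
\begin{equation}
J=V^\dagger\lambda^{-1}V-F^\dagger H_P^{-1}F .\label{J}
\end{equation}
Setting $P=1$ gives the corresponding matrix $J_{\rm mom}\le J$ for unrestricted $u$.

Suppose that $\Phi(\tau,u)=0$, and let $\alpha$ denote the relative change of a normalization $h$. The flavor tags give $u_p=u_{\bar p}=0$. The sum of the two CP-tag conditions is $\alpha_e(p+\bar p+2C)+\alpha_o(p+\bar p-2C)=0$, so $\alpha_e=\alpha_o=0$ and then $u_C=0$. The double tags give
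\[
\alpha_d\,s(z)^T\eta\,s(z')=u_S(z)S(z')+S(z)u_S(z').
\]
The left kernel has rank four unless $\alpha_d=0$, while the right one has rank at most two. Hence $\alpha_d=0$ and $u_S=0$. Linear independence in the $B^\pm$ densities now gives $\tau=0$. Thus $J_{\rm mom}$ and $J$ are positive definite, and
\begin{equation}
1/I=(J^{-1})_{\gamma\gamma},\qquad 1/I_{\rm mom}=(J_{\rm mom}^{-1})_{\gamma\gamma}.\label{IJ}
\end{equation}

Let $(\tau^*,u^*)$ be the minimizer for $I$. We give an event of sample $a$ the weight
\begin{equation}
w_a=\frac{(V\tau^*+Tu^*)_a}{I\,\lambda_a}.
\end{equation}
Stationarity of $\Phi$ and the value $\Phi(\tau^*,u^*)=I$ imply
\begin{equation}
\langle w,V\tau+Tu\rangle=\tau_\gamma\quad\mbox{for all $\tau$ and all tangent $u$},\qquad
\langle w,\lambda w\rangle=1/I .\label{w}
\end{equation}
In particular $T^\dagger w$ is normal to the cone at each point. This defines a bounded scalar function $g$ by
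\begin{equation}
(T^\dagger w)(z)=2g(z)\,\eta\,s(z).\label{g}
\end{equation}
Since $\lambda$ and $|\eta s|$ are bounded away from zero, all the operators above depend continuously on $(\theta,s)$ in the supremum norm. So do their inverses, and hence $w$, $g$ and $I$.

Equation~(\ref{g}) is useful for the following reason. If $s$ and a trial function $\tilde s$ both lie on the cone, their difference $\Delta=s-\tilde s$ obeys the exact relation
\begin{equation}
2\,\tilde s^T\eta\,\Delta=-\Delta^T\eta\,\Delta .\label{key}
\end{equation}
A wrong trial amplitude therefore shifts the weighted sum of events by an amount exactly quadratic in $\Delta$. Such a shift can be measured with pairs of events and subtracted.

This leads to the following procedure.
\begin{itemize}
\item Divide the events at random into two halves, each with density $n\lambda_a$, $n=N/2$. From the first half obtain the starting value $\tilde\theta$ and a rough histogram $\tilde s$ on the cone, specified below. A tilde will mean evaluation at $(\tilde\theta,\tilde s)$.

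\item Let $\rho_a$ be the empirical density of the second half, with a spike of weight $1/n$ at each event. Form the residuals
\begin{equation}
\nu_a=\rho_a-\tilde\lambda_a,\qquad Z=\sum_j\ell_j\nu_j,\qquad
\ell_j=\Big(\sum_{j'}\tilde m_{j'}\tilde m_{j'}^T\Big)^{-1}\tilde m_j .
\end{equation}
Because $\sum_j\ell_j\tilde m_j^T=1$, the four-component density $Z$ estimates $\Delta$.

\item Compute
\begin{eqnarray}
\hat\gamma_1&=&\tilde\gamma+\langle\tilde w,\nu\rangle-{\iint}' Z(z)^TQ(z,z')Z(z'),\label{est}\\
Q(z,z')&=&\sum_k\tilde w_k\tilde G_k-\eta\,\big[\tilde g(z)+\tilde g(z')-(\Pi\tilde g)(z)\big]\,\Pi(z,z').\label{Q}
\end{eqnarray}
The prime omits the pairing of an event with itself. The kernel $\Pi(z,z')$ is the inverse area of the cell if $z$ and $z'$ share one, and is zero otherwise.

\item Exchange the two halves to obtain $\hat\gamma_2$, and take $\hat\gamma=(\hat\gamma_1+\hat\gamma_2)/2$.
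\end{itemize}

We now derive the uncertainty of $\hat\gamma$. Orders of magnitude of random quantities are meant in probability.

To construct $\tilde s$, merge the cells into blocks whose diameters tend to zero and whose areas are at least $N^{-1/3}$. Average $\sum_j\ell_j(\rho_j-b_j)$ over each block, using the first half of the data. If $\ell_j$ is evaluated at the true $\theta$, the result has the block average of $s$ as its mean, and has variance $O(N^{-2/3})$. There are $O(N^{1/3})$ blocks, so Chebyshev's inequality and the continuity of $s$ give uniform convergence to $s$. The same inequality bounds the block averages of $\rho_j$ uniformly, so using $\tilde\theta$ changes the result by only $O(N^{-1/2})$. Finally, move each value to a nearest point of the cone with $p,\bar p\ge0$. This at most doubles its distance from $s(z)$. Thus
\begin{equation}
\|\Delta\|_\infty\to0,\qquad \Pi\tilde s=\tilde s,\qquad \|\tilde w-w\|_\infty\to0,\qquad \|\tilde g\|_\infty=O(1).
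\end{equation}
No rate of convergence is needed for $\Delta$.

The first term of $Q$ has a bounded kernel. The second is the operator $-\eta(\tilde g\Pi+\Pi\tilde g-\Pi\tilde g\Pi)$, and $\Pi$ is an orthogonal projector of rank $M$. Hence
\begin{equation}
\|Q\|_{\rm op}=O(1),\qquad \iint|Q|^2=O(M).\label{norm}
\end{equation}

Hold the first half fixed, let $E$ denote the expectation over the second half, and put $\vartheta=\theta-\tilde\theta=O(N^{-1/2})$. The densities (\ref{lam}) are smooth in $\theta$ and at most quadratic in $s$. Up to uniform errors $O(|\vartheta|^2+|\vartheta|\,\|\Delta\|_\infty)=o(N^{-1/2})$,
\begin{equation}
E\nu_j=(\tilde V\vartheta+\tilde T\Delta)_j,\qquad
E\nu_k=(\tilde V\vartheta+\tilde T\Delta)_k+\Delta(z)^T\tilde G_k\Delta(z').
\end{equation}
Equations~(\ref{w}) and (\ref{g}) at $(\tilde\theta,\tilde s)$, together with Eq.~(\ref{key}), then give
\begin{equation}
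E\langle\tilde w,\nu\rangle=\gamma-\tilde\gamma-\int\tilde g\,\Delta^T\eta\Delta+W+o(N^{-1/2}),
\end{equation}
where $W=\sum_k\iint\tilde w_k\,\Delta(z)^T\tilde G_k\Delta(z')$.

Next, $d\equiv EZ=\Delta+O(|\vartheta|)$. Since self-pairs are omitted, the pair term of Eq.~(\ref{est}) has mean $\iint d^TQd$ for Poisson data. By Eq.~(\ref{norm}) this equals
\begin{equation}
W-\int\tilde g\,\big[2\Delta^T\eta\,\Pi\Delta-(\Pi\Delta)^T\eta\,\Pi\Delta\big]+o(N^{-1/2}).
\end{equation}
On subtraction $W$ cancels, and the remaining terms form a square in $\Delta-\Pi\Delta=s-\Pi s$:
\begin{equation}
E\hat\gamma_1-\gamma=-\int\tilde g\,(s-\Pi s)^T\eta\,(s-\Pi s)+o(N^{-1/2}).\label{bias}
\end{equation}
The error of the trial amplitude has dropped out, and the remainder is $o(N^{-1/2})$ by (iii).

For the fluctuations, write $\xi=\rho-\lambda$ and $\zeta=\sum_j\ell_j\xi_j$. Then
\begin{equation}
\hat\gamma_1-E\hat\gamma_1=\langle w,\xi\rangle+\langle\tilde w-w,\xi\rangle
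-\int\zeta^T(Q+Q^\dagger)d-{\iint}'\zeta^TQ\zeta .\label{fluc}
\end{equation}
For a Poisson process, $\int f\xi$ has variance $n^{-1}\int f^2\lambda$. Likewise ${\iint}'f\,\xi\xi$ has mean zero and variance at most $2n^{-2}\iint f^2\lambda\lambda$ \cite{lp}. The last three terms of Eq.~(\ref{fluc}) thus have variances
\[
O(\|\tilde w-w\|^2/N),\qquad O(\|d\|^2/N),\qquad O(M/N^2),
\]
all of which are $o(1/N)$. Averaging over the two halves, we find
\begin{equation}
\hat\gamma-\gamma=\frac1N\sum_{\rm all\ events}w-\langle w,\lambda\rangle+o(N^{-1/2}).\label{lin}
\end{equation}
By the central limit theorem and Eq.~(\ref{w}), $\hat\gamma$ is asymptotically Gaussian about $\gamma$, with error
\begin{equation}
\sigma=(NI)^{-1/2}.
\end{equation}
This proves (a). Since $\tilde I\to I$, the error itself is obtained from the data.

To prove (b) we must say what model independence means. Consider the paths $\theta+t\tau$, $A+tf$, where $f$ is any smooth complex function on the Dalitz plot. We call an estimator model independent if, along each path and for each fixed $t\sqrt N$, the limiting distribution of $\sqrt N$ times its error is the same as at $t=0$. In words, a small distortion of the amplitude must not bias the result. Statisticians call such estimators regular. A fit within a fixed finite family of amplitudes generally fails this test.

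Each path induces a tangent $u$, and its Fisher information for $t$ is $N\Phi(\tau,u)$. The data are a superposition of $N$ independent copies of a process whose density is smooth in $t$ and bounded away from zero. H\'ajek's convolution theorem \cite{vdv} therefore applies. For $\tau_\gamma=1$, it states that the limiting distribution of a regular estimator is a Gaussian of variance $1/\Phi(\tau,u)$ convolved with some other distribution. Its variance is thus at least $1/\Phi(\tau,u)$.

The map $(f(z),f(\bar z))\mapsto u(z)$ is onto the tangent vectors and has a bounded right inverse, because $|A|^2+|\bar A|^2$ is bounded below. The induced $u$ are hence dense among the tangent functions, and the variance is at least $1/I$. This proves (b).

Our estimator belongs to this class. By Le Cam's third lemma \cite{vdv}, moving along a path shifts the mean of the Gaussian limit in Eq.~(\ref{lin}) by $t\langle w,V\tau+Tu\rangle$ and leaves its variance unchanged. By Eq.~(\ref{w}) this shift is $t\tau_\gamma$, exactly the change in $\gamma$.

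We turn to (c). A moment method returns a differentiable function $\Gamma(Y)$ of finitely many sums $Y_i=N^{-1}\sum_{\rm events}f_i$, with fixed bounded weights $f_i$. The weighted integrals of $p,\bar p,C,S$ are free parameters. Thus $\Gamma(EY)=\gamma$ for all $(\theta,s)$ near the true values, whether or not Eq.~(\ref{cone}) holds. This covers the binned and Fourier fits of Refs.~\cite{ggsz,bjm,pol,bes}.

Differentiating this identity shows that $w'=\sum_if_i\,\partial_i\Gamma$ obeys $\langle w',V\tau+Tu\rangle=\tau_\gamma$ for every bounded $u$. At the minimizer for $I_{\rm mom}$, the Cauchy--Schwarz inequality gives $1\le\langle w',\lambda w'\rangle I_{\rm mom}$. The asymptotic variance of $\Gamma(Y)$ is $\langle w',\lambda w'\rangle/N$, so its error is at least
\begin{equation}
\sigma_{\rm mom}=(NI_{\rm mom})^{-1/2}.
\end{equation}

To separate $I$ from $I_{\rm mom}$, take $\delta=0$ and $\cos\gamma\neq0$, so that $x_\pm=r\cos\gamma$ and $y_\pm=\pm r\sin\gamma$. A unit change of $\gamma$ is cancelled in both $B$ densities by
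\begin{equation}
u=(0,\,0,\,C\tan\gamma,\,-S\cot\gamma)^T ,
\end{equation}
which leaves the flavor tags unchanged. Only the threshold samples then contribute to $\Phi$. They set a floor under $\sigma_{\rm mom}$ that no number of $B$ decays can lower, and $I_{\rm mom}\to0$ as $h_e,h_o,h_d\to0$.

There is no such floor for $\sigma$. To see this, drop the threshold samples from $\Phi$, which can only decrease $I$. The remaining $m_j$ still span four dimensions, so the minimum is attained. Suppose it were zero. Then $u_p=u_{\bar p}=0$, and where $q>0$ a tangent $u$ is just a change of $\phi$. With $\chi=\gamma+\phi$, the interference terms of the $B^\mp$ densities are $2rq\cos(\delta\mp\chi)$. Denoting variations by dots, we would have
\begin{eqnarray}
\alpha_-(p+r^2\bar p+2rq\cos\chi)+2\dot r(r\bar p+q\cos\chi)&=&2rq\,(\dot\chi-\dot\delta)\sin\chi,\nonumber\\
\alpha_+(\bar p+r^2p+2rq\cos\chi)+2\dot r(rp+q\cos\chi)&=&2rq\,(\dot\chi+\dot\delta)\sin\chi .
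\end{eqnarray}
The difference of these equations is a linear relation among the independent functions $p$, $\bar p$, $q\cos\chi$ and $q\sin\chi$. It forces $\dot\delta=0$, $\alpha_+=\alpha_-\equiv\alpha$ and $2r\dot r=\alpha(1-r^2)$. What remains is
\begin{equation}
\alpha\,[\,p+\bar p+(r+r^{-1})\,q\cos\chi\,]=2rq\,\dot\chi\sin\chi .
\end{equation}
Combining this equation at $z$ and $\bar z$, and using $\dot\chi(z)+\dot\chi(\bar z)=2\dot\gamma=2$, we obtain
\begin{equation}
\alpha\Big[\,2\,\frac{p+\bar p}{q}\sin\gamma\cos\phi+(r+r^{-1})\sin2\gamma\Big]
=4r\sin(\gamma+\phi)\sin(\gamma-\phi).\label{contra}
\end{equation}
By continuity this holds wherever $q>0$. By (ii), $(p+\bar p)/q=|A/\bar A|+|\bar A/A|$ can be varied at fixed $\phi$, for $\phi$ in some interval. Hence $\alpha=0$. But the right side cannot vanish on an interval of $\phi$, which is a contradiction. So $I$ stays above a positive constant as $h_e,h_o,h_d\to0$, and $I/I_{\rm mom}\to\infty$.

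This special case settles the general one. Fix the amplitude, efficiencies and backgrounds. By Eqs.~(\ref{J}) and (\ref{IJ}), $I$ and $I_{\rm mom}$ are real-analytic in $\theta$, since the inverse of an analytic family of invertible operators is analytic. The domain allowed by (ii) is connected, because only a set of codimension two has been removed. We have just shown that $I-I_{\rm mom}$ is not identically zero there. Its zeros therefore have measure zero, which completes the proof of (c).

The size of the gain can be seen in a solvable limiting case of Eq.~(\ref{I}). Take $|A|=|\bar A|$, with $\phi$ uniformly distributed on the circle. Assume flat efficiency, no background, unlimited flavor tags, negligible threshold data, $h_+=h_-$ and $\sin2\gamma\ne0$. We work at leading order in $r$. For $N_B$ events in total, a known amplitude would give the error $\sigma_0=(2r^2N_B)^{-1/2}$.

The four folded densities are proportional to $1+2r\cos\psi$, where $\psi=\delta+\epsilon\gamma+\epsilon'\phi$ and $\epsilon,\epsilon'=\pm1$. The normalization decouples because $\cos\psi$ is odd under $\phi\to\phi+\pi$. Put $\tau=(\dot\gamma,\dot\delta,\dot r/r)$, and let an overline denote the average over $\epsilon$, $\epsilon'$ and $\phi$. Then
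\begin{eqnarray}
\sigma_0^2N\Phi&=&2\,\overline{\big[(\dot r/r)\cos\psi-(\dot\delta+\epsilon\dot\gamma+\epsilon'\dot\phi)\sin\psi\big]^2}\nonumber\\
&=&|\tau|^2+\overline{2(v\cdot\tau)\,\dot\phi\sin2\phi+(1-\omega\cos2\phi)\,\dot\phi^2},
\end{eqnarray}
where $\omega=\cos2\delta\cos2\gamma$ and $v=(\cos2\delta\sin2\gamma,\ \sin2\delta\cos2\gamma,\ -\omega)$.

The average of $\sin^22\phi/(1-\omega\cos2\phi)$ is $1/(1+R)$, with $R=\sqrt{1-\omega^2}$. Minimizing over $\dot\phi$ at each point therefore leaves $|\tau|^2-(v\cdot\tau)^2/(1+R)$. Inverting this form, with $|v|^2=1-\sin^22\delta\sin^22\gamma$, gives
\begin{equation}
\frac{\sigma^2}{\sigma_0^2}=1+\frac{\cos^22\delta\,\sin^22\gamma}{R+\sin^22\delta\,\sin^22\gamma}\le2 ,\label{toy1}
\end{equation}
where the inequality follows from $R\ge|\sin2\gamma|$.

For unrestricted $u$, the same pointwise minimization gives $u_C\propto\cos\phi$ and $u_S\propto\sin\phi$. The scales of $x_\pm$ and of $y_\pm$ are then free, as in Ref.~\cite{backus}. In the space of $(x_+,y_+,x_-,y_-)$, the only direction orthogonal to these two rescalings and to a change of $\delta$ is $(x_-,-y_-,-x_+,y_+)$. A change of $\gamma$ points along $(-y_+,x_+,y_-,-x_-)$. The cosine of the angle between these two vectors is $-\sin2\delta$, so
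\begin{equation}
\frac{\sigma_{\rm mom}^2}{\sigma_0^2}=\frac1{\sin^22\delta}.\label{toy2}
\end{equation}
In this example, ignorance of the phase $\phi(z)$ costs at most a factor $\sqrt2$ when coherence is used. For a moment method the cost can be arbitrarily large.

The analysis carries over to $B\to DK^*$, including the self-tagging neutral mode. The interference terms now carry a coherence factor $0<\kappa\le1$ from the $K^*$ width, which we take as known. It multiplies $r+r^{-1}$ and $4r$ in Eq.~(\ref{contra}), and divides $\sigma_0$. All the arguments are otherwise unchanged.

Table~\ref{tab} evaluates Eqs.~(\ref{toy1}) and (\ref{toy2}) at the measured phases. The strong phase of $B^0\to DK^{*0}$ is close to $180^\circ$. There the error in the example is half that of the best possible moment method, which is worth nearly four times as many events.

\begin{table}[t]
\caption{Errors in the solvable example, relative to a fit with known amplitude, for each mode taken alone. We use $\gamma=63.2^\circ$ and the central values of $\delta$ from Ref.~\cite{lhcb}. The entries are not forecasts for $D\to K_S\pi^+\pi^-$.}
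\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
mode & $\delta$ & $\sigma_{\rm mom}/\sigma_0$ & $\sigma/\sigma_0$\\ \hline
$B^\pm\to DK^\pm$ & $123.4^\circ$ & 1.09 & 1.03\\
$B^\pm\to DK^{*\pm}$ & $50^\circ$ & 1.02 & 1.01\\
$B^0\to DK^{*0}$ & $192^\circ$ & 2.46 & 1.25\\
no strong phase & $0$ & $\infty$ & 1.34
\end{tabular}
\end{ruledtabular}
\end{table}

To conclude, we have found the smallest asymptotic error with which $\gamma$ can be extracted from the samples (\ref{rates}) without a model, and an estimator that reaches it. For almost all parameter values it improves on every choice of bins or Fourier weights. Unlike the isospin construction, it does not neglect annihilation and it works at zero strong phase. The gain is largest when the $B$ samples outgrow the threshold samples. With exact charm inputs the best present binning already retains $94\%$ of the ideal sensitivity \cite{bjm}, so the gain in that regime is at most about $6\%$.

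Our results are asymptotic, and we have not simulated the method or evaluated $I$ for a realistic amplitude. At finite $N$, the number of cells must balance the bias (\ref{bias}) against the $O(M/N^2)$ variance of the pair term. That choice, and the effects of resolution and of imperfectly known efficiencies, require a study with a real detector.

\end{document}
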